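\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{lem}{Lemma}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{defi}[lem]{Definition}
\newtheorem*{remark}{Remark}

\title[Recurrence rates for observations]{Recurrence rates for observations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rousseau and Saussol proved that, for a Lipschitz observation of a system with super-polynomial decay of correlations, the recurrence rates agree with the pointwise dimensions of the image measure at almost every point where the lower dimension is positive. We give a short, self-contained proof of this theorem. Each of the two inequalities comes from one estimate on a grid of cubes and the first Borel--Cantelli lemma. No regularity property of the measure is used, and early returns need no separate estimate.
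\end{abstract}

\maketitle

\section{Introduction}
Suppose that a measure preserving system $(X,T,\mu)$ is watched through finitely many measurements, gathered in a map $f:X\to\R^N$. How long must one wait before the initial reading $f(x)$ is repeated with precision $r$? If the readings were independent, the answer would be about $1/f_*\mu(B(f(x),r))$. One therefore expects the growth of the waiting time to be governed by the dimension of the image measure $f_*\mu$.

Boshernitzan \cite{Bo} gave the first general bound on the speed of recurrence in terms of dimension. When $f$ is the identity, Barreira and Saussol \cite{BS} bounded the recurrence rates by the pointwise dimensions, and Saussol \cite{Sa} proved equality for rapidly mixing Lipschitz maps of positive entropy. Rousseau and Saussol \cite{RS} then obtained equality for all Lipschitz observations, assuming only rapid mixing and positive lower pointwise dimension.

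The proof in \cite{RS} has three parts: an upper bound by Kac's lemma, a first mixing argument showing that the lower rate is positive, and a second one excluding returns between the times $r^{-\delta}$ and $f_*\mu(B(f(x),r))^{-1+\varepsilon}$. Each part uses maximal separated sets and the weak diametric regularity of measures on $\R^N$, and is carried out on a subset where the measures of balls obey uniform bounds.

The purpose of this note is to prove the same theorem more simply. We fix the time $n$ instead of the radius $r$, and consider the ball centered at $f(x)$ which reaches slightly beyond $f(T^nx)$. A single estimate shows that, for any $\gamma>1$, its measure eventually exceeds $n^{-\gamma}$. This treats all radii at once and replaces both mixing arguments. The upper bound is a pigeonhole count. We never need to bound the measure of a ball by that of a smaller one, so diametric regularity, separated sets and the uniform subsets all disappear.

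Section~\ref{statement} contains the definitions, the general upper bound (Theorem~\ref{upper}, proved in Section~\ref{secupper}) and the main theorem (Theorem~\ref{main}, proved in Section~\ref{secmain}).

\section{Statement of the results}\label{statement}
\subsection{Definitions and the general upper bound}
Throughout, $T$ is a measurable map of a probability space $(X,\mathcal A,\mu)$ which preserves $\mu$, and $f:X\to\R^N$ is measurable. We write $\nu:=f_*\mu=\mu\circ f^{-1}$ and
\[
m(x,r):=\nu\bigl(B(f(x),r)\bigr),\qquad D_n(x):=|f(T^nx)-f(x)|.
\]
We use the conventions $\inf\emptyset=1/0=-\log 0=\infty$.

\begin{defi}
For $r>0$ and an integer $p\geq0$, the non-instantaneous return time of the observation is
\[
\tau^f_{r,p}(x):=\inf\{n>p:\ D_n(x)<r\}.
\]
It is non-decreasing in $p$. The lower and upper recurrence rates are
\[
\underline R^f(x):=\lim_{p\to\infty}\liminf_{r\to0}\frac{\log\tau^f_{r,p}(x)}{-\log r},\qquad
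\overline R^f(x):=\lim_{p\to\infty}\limsup_{r\to0}\frac{\log\tau^f_{r,p}(x)}{-\log r},
\]
and the lower and upper pointwise dimensions of the observation are
\[
\underline d^f_\mu(x):=\liminf_{r\to0}\frac{\log m(x,r)}{\log r},\qquad
\overline d^f_\mu(x):=\limsup_{r\to0}\frac{\log m(x,r)}{\log r}.
\]
\end{defi}

These limits do not change if the radius in $\tau^f_{r,p}(x)$ or $m(x,r)$ is multiplied by a positive constant. Both functions are monotone in $r$, so the limits may be computed along $r=e^{-k}$, and they depend neither on the norm of $\R^N$ nor on whether balls are open or closed. We use open balls for the maximum norm $|\cdot|$. The map $(y,r)\mapsto\nu(B(y,r))$ is then lower semicontinuous, so $m$ is jointly measurable.

\begin{theorem}[Rousseau and Saussol \cite{RS}]\label{upper}
For $\mu$-almost every $x$,
\[
\underline R^f(x)\leq\underline d^f_\mu(x)\qquad\text{and}\qquad\overline R^f(x)\leq\overline d^f_\mu(x).
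\]
\end{theorem}

\subsection{Equality under rapid mixing}
Here $X$ is a metric space and $\mathcal A$ consists of its Borel sets. For $\phi:X\to\R$ put $\|\phi\|:=\sup|\phi|+\Lip(\phi)$.

\begin{defi}
The decay of correlations is super-polynomial if there are numbers $\theta_n\geq0$, with $n^q\theta_n\to0$ for every $q>0$, such that
\begin{equation}\label{decay}
\left|\int(\phi\circ T^n)\,\psi\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\right|\leq\|\phi\|\,\|\psi\|\,\theta_n
\end{equation}
for all $n\geq1$ and all bounded Lipschitz functions $\phi,\psi:X\to\R$.
\end{defi}

The following is the main theorem of \cite{RS}.

\begin{theorem}[Rousseau and Saussol \cite{RS}]\label{main}
If the decay of correlations is super-polynomial and $f$ is Lipschitz, then
\[
\underline R^f(x)=\underline d^f_\mu(x)\qquad\text{and}\qquad\overline R^f(x)=\overline d^f_\mu(x)
\]
at $\mu$-almost every point $x$ of the set $\{\underline d^f_\mu>0\}$.
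\end{theorem}

\section{Upper bound on the recurrence rate for measure preserving systems}\label{secupper}
We apply the Borel--Cantelli lemma along the radii $e^{-k}$, as in \cite{BS,RS}. In place of Kac's lemma we use the classical pigeonhole argument for recurrence, which also underlies \cite{Bo}.

For $h>0$, let $\cQ_h$ be the partition of $\R^N$ into the cubes $hz+[0,h)^N$, $z\in\Z^N$. For $Q\in\cQ_h$, let $Q^*$ be the union of the $3^N$ cubes of $\cQ_h$ equal or adjacent to $Q$. Every point lies in exactly $3^N$ of the sets $Q^*$. We have
\begin{equation}\label{grid}
Q\subset B(y,h)\subset Q^*\quad\text{for all }y\in Q,\qquad\text{and}\qquad\sum_{Q\in\cQ_h}\nu(Q^*)=3^N.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{upper}]
Fix $p\geq0$ and $r,\lambda>0$. Given $Q\in\cQ_r$ with $\nu(Q)>0$, set
\[
t:=\lambda/\nu(Q^*),\qquad W:=\{x\in f^{-1}Q:\ \tau^f_{r,p}(x)>t\}.
\]
Suppose that $T^ix,T^jx\in W$ with $0\leq i<j\leq t$. Then $D_{j-i}(T^ix)<r$ by \eqref{grid}, while $j-i<\tau^f_{r,p}(T^ix)$, so $j-i\leq p$. Hence $\sum_{0\leq j\leq t}1_W\circ T^j\leq p+1$ everywhere. The sum has more than $t$ terms, and integrating it gives
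\[
\mu(W)\leq(p+1)/t=(p+1)\,\nu(Q^*)/\lambda.
\]
On $f^{-1}Q$ we have $m(x,r)\leq\nu(Q^*)$, so $W$ contains every $x\in f^{-1}Q$ with $\tau^f_{r,p}(x)>\lambda/m(x,r)$. Summing over $Q$, we get
\[
\mu\bigl\{x:\ \tau^f_{r,p}(x)>\lambda/m(x,r)\bigr\}\leq3^N(p+1)/\lambda.
\]
Take $r=e^{-k}$ and $\lambda=k^2$. By the Borel--Cantelli lemma, for almost every $x$ and every $p$,
\[
\log\tau^f_{e^{-k},p}(x)\leq2\log k-\log m(x,e^{-k})\qquad\text{for all large }k.
\]
Divide by $k$, take the lower or upper limit in $k$, and let $p\to\infty$.
\end{proof}

\section{Lower bound on the recurrence rate for mixing systems}\label{secmain}
Applying \eqref{decay} to Lipschitz cut-offs around a fixed center is the basic step of \cite{Sa,RS}. The idea of prescribing the measure of the target ball, rather than its radius, is taken from Kirsebom, Kunde and Persson. The closest results to the lemma below are their Theorem~C in \cite{KKP}, for interval maps with summable correlations for $L^1$ against $BV$, and Proposition~4.1 of Rodriguez Sponheimer \cite{Ro}, for exponentially mixing systems with uniform power bounds on the measures of balls and annuli. Under such stronger hypotheses, recurrence rates are deduced from strong Borel--Cantelli lemmas in \cite{Pe,Ro}. What we add is a margin $2n^{-K}$ in the radius. It leaves room for the cut-offs, so that the lemma holds whatever the measure $\nu$, and it is then removed pointwise.

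\begin{lem}\label{key}
Assume the hypotheses of Theorem~\ref{main}, and let $\gamma>1$ and $K>0$. For $\mu$-almost every $x$,
\[
m\bigl(x,D_n(x)+2n^{-K}\bigr)>n^{-\gamma}\qquad\text{for all large }n.
\]
\end{lem}

\begin{proof}
Let $n\geq2$, $h:=n^{-K}$ and
\[
E_n:=\bigl\{x:\ m(x,D_n(x)+2h)\leq n^{-\gamma}\bigr\}.
\]
Fix $Q\in\cQ_h$, with center $c$. Let $V$ be the union, possibly empty, of all open balls centered at $c$ whose $\nu$-measure is at most $n^{-\gamma}$. These balls are nested, so $\nu(V)\leq n^{-\gamma}<1$.

If $x\in E_n\cap f^{-1}Q$, then $|f(x)-c|\leq h/2$, and the triangle inequality gives
\[
B\bigl(f(T^nx),h\bigr)\subset B\bigl(c,D_n(x)+\tfrac32h\bigr)\subset B\bigl(f(x),D_n(x)+2h\bigr).
\]
The last ball has measure at most $n^{-\gamma}$, so the middle one is contained in $V$. Together with \eqref{grid}, this shows that
\begin{equation}\label{inside}
B(f(T^nx),h)\subset V\quad\text{and}\quad B(f(x),h)\subset Q^*\qquad\text{for }x\in E_n\cap f^{-1}Q.
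\end{equation}

For $U=V$ and $U=Q^*$, define
\[
\phi_U(x):=\min\bigl\{1,\ h^{-1}\dist(f(x),\R^N\setminus U)\bigr\}.
\]
Then $0\leq\phi_U\leq1_U\circ f$ and $\|\phi_U\|\leq1+L/h$, where $L:=\Lip(f)$. By \eqref{inside}, the product $(\phi_V\circ T^n)\,\phi_{Q^*}$ equals $1$ on $E_n\cap f^{-1}Q$. Thus \eqref{decay} yields
\[
\mu(E_n\cap f^{-1}Q)\leq\int(\phi_V\circ T^n)\,\phi_{Q^*}\,d\mu\leq n^{-\gamma}\nu(Q^*)+(1+L/h)^2\theta_n.
\]

Fix an integer $M\geq1$. At most $Ch^{-N}$ cubes of $\cQ_h$ meet $B(0,M)$, where $C:=(2M+2)^N$. Summing over them and using \eqref{grid}, we obtain
\begin{equation}\label{sum}
\mu\bigl(E_n\cap\{|f|<M\}\bigr)\leq3^Nn^{-\gamma}+C(1+L)^2\,n^{K(N+2)}\theta_n.
\end{equation}
The right-hand side is summable in $n$. By the Borel--Cantelli lemma, almost every $x$ with $|f(x)|<M$ lies in only finitely many $E_n$. Since $M$ is arbitrary, the lemma follows.
\end{proof}

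\begin{proof}[Proof of Theorem~\ref{main}]
Almost every $x$ satisfies the conclusion of Lemma~\ref{key} for all rational $\gamma>1$ and $K>0$. Fix such an $x$ with $\underline d^f_\mu(x)>0$. Given a rational $\gamma>1$, choose a rational $K$ with $K\underline d^f_\mu(x)>\gamma$. There is then $p_0$ such that
\[
m(x,4n^{-K})\leq n^{-\gamma}<m\bigl(x,D_n(x)+2n^{-K}\bigr)\qquad\text{for all }n>p_0,
\]
by the definition of $\underline d^f_\mu(x)$ on the left and by the lemma on the right. Since $m(x,\cdot)$ is non-decreasing, comparing the two radii gives $2n^{-K}<D_n(x)$. Therefore
\[
n^{-\gamma}<m\bigl(x,2D_n(x)\bigr)\qquad\text{for all }n>p_0.
\]
In particular, every $n>p_0$ with $D_n(x)<r$ satisfies $n^{-\gamma}<m(x,2r)$, so
\[
\tau^f_{r,p}(x)\geq m(x,2r)^{-1/\gamma}\qquad\text{for all }r>0\text{ and }p\geq p_0.
\]
Taking logarithms, dividing by $-\log r$, and letting $r\to0$ and then $p\to\infty$, we find
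\[
\underline R^f(x)\geq\underline d^f_\mu(x)/\gamma\qquad\text{and}\qquad\overline R^f(x)\geq\overline d^f_\mu(x)/\gamma.
\]
Now let $\gamma\to1$. Theorem~\ref{upper} gives the opposite inequalities.
\end{proof}

\begin{remark}
If \eqref{decay} holds only with $\theta_n=O(n^{-q})$ for some $q>1$, then \eqref{sum} is still summable when $K<(q-1)/(N+2)$. The same proof therefore gives both equalities almost everywhere on $\{\underline d^f_\mu>(N+2)/(q-1)\}$. A threshold of the same form is noted in \cite[Section~2]{Sa}.
\end{remark}

\end{document}
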